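\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Necessity of the Gan--Gross--Prasad condition]{A short proof of the necessity of the non-generic Gan--Gross--Prasad condition for $p$-adic general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gurevich proved that if an Arthur-type representation of $p$-adic $GL_{n-1}$ is a quotient of an Arthur-type representation of $GL_n$, then the two parameters satisfy the condition predicted by Gan, Gross and Prasad. We give a short proof of this theorem, which applies equally to all irreducible unitarizable representations.

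The main step is to identify the irreducible quotient of a product of derivatives of Speh representations. We do this with a single lemma on Jacquet modules, which takes the place of both the Lapid--M\'{\i}nguez criterion and the cyclicity theorems of Hernandez and of Gurevich--M\'{\i}nguez.
\end{abstract}

\maketitle

\section{Introduction}

Fix a $p$-adic field $F$, put $G_n=GL_n(F)$, and embed $G_{n-1}$ in $G_n$ by $g\mapsto\operatorname{diag}(g,1)$. For irreducible smooth representations $\pi$ of $G_n$ and $\sigma$ of $G_{n-1}$, the space $\Hom_{G_{n-1}}(\pi,\sigma)$ has dimension at most one \cite{AGRS}, and it is non-zero when both representations are generic \cite{JPSS}.

Gan, Gross and Prasad \cite{GGP} proposed a rule for its non-vanishing when $\pi$ and $\sigma$ are of Arthur type. Such a representation $\pi(\phi)$ is attached to a representation
\[
\phi=\bigoplus_i\psi_i\otimes V_{a_i}\otimes V_{b_i}
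\]
of $W_F\times SL_2(\mathbb C)\times SL_2(\mathbb C)$. Here the $\psi_i$ are irreducible representations of the Weil group with bounded image, and $V_d$ is the irreducible algebraic representation of $SL_2(\mathbb C)$ of dimension $d$. The necessity of the rule is the main theorem of \cite{Gu}.

\begin{theorem}[{\cite[Theorem 5.6]{Gu}}]\label{thm-main}
Let $\phi_1=\bigoplus_{i=1}^k\psi_i\otimes V_{a_i}\otimes V_{b_i}$ and $\phi_2=\bigoplus_{j=1}^l\psi'_j\otimes V_{a'_j}\otimes V_{b'_j}$ be Arthur parameters for $G_n$ and $G_{n-1}$, with $\Hom_{G_{n-1}}(\pi(\phi_1),\pi(\phi_2))\neq0$. Then there exist partitions
\[
\{1,\ldots,k\}=I_1\sqcup I_2\sqcup I_3,\qquad\{1,\ldots,l\}=J_1\sqcup J_2\sqcup J_3
\]
and bijections $u:I_1\to J_2$, $d:I_2\to J_1$ such that
\begin{align*}
(\psi'_{u(i)},a'_{u(i)},b'_{u(i)})&=(\psi_i,a_i,b_i+1)\quad(i\in I_1),& b_i&=1\quad(i\in I_3),\\
(\psi'_{d(i)},a'_{d(i)},b'_{d(i)})&=(\psi_i,a_i,b_i-1)\quad(i\in I_2),& b'_j&=1\quad(j\in J_3).
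\end{align*}
\end{theorem}

The original proof combines the Lapid--M\'{\i}nguez criterion for products with a ladder representation \cite{LM16} with a theorem of Hernandez on quantum affine algebras \cite{He}. Gurevich and M\'{\i}nguez \cite{GM} later replaced the second ingredient by an argument with intertwining operators and square-irreducible representations. Chan \cite{Ch} proved both directions of the conjecture. For necessity he shows that multiplication by a Speh representation is fully faithful on a suitable category, and he also uses results of \cite{LM16}. A further proof, due to Pattanayak \cite{Pa}, starts from Chan's general branching law \cite{Ch2}.

The proof given here needs none of these tools. Its inputs are the foundational results of Bernstein and Zelevinsky and the formulas for the Jacquet modules and derivatives of a single ladder representation.

It also covers the whole unitary dual. An irreducible unitarizable representation is described by a multiset of \emph{factors} $(\rho,a,b,\alpha)$, where $\rho$ is a unitarizable supercuspidal representation, $a,b\geq1$ and $0\leq\alpha<1/2$ (Section \ref{sect-tadic}). Arthur type means that every $\alpha$ is zero.

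\begin{theorem}\label{thm-unitary}
Let $\pi$ and $\sigma$ be irreducible unitarizable representations of $G_n$ and $G_{n-1}$, with $\Hom_{G_{n-1}}(\pi,\sigma)\neq0$. Then some of the factors of $\pi$ can be matched bijectively with some of the factors of $\sigma$, so that every unmatched factor of either representation has $b=1$, and every matched pair has the form $(\rho,a,b,\alpha)$, $(\rho,a,b',\alpha')$ with
\[
|b-b'|=1,\ \ \alpha=\alpha'\qquad\text{or}\qquad b=b',\ \ \alpha+\alpha'=1/2.
\]
\end{theorem}

The second kind of pair is absent from \cite[Theorem 5.7]{Gu}. Pattanayak showed that it has to be included, and Theorem \ref{thm-unitary} is the necessity half of his unitary branching law \cite{Pa}. Thus the two statements are known, and our contribution is the proof. We do not treat the converse implications.

\subsection{Outline of proof}

We keep the plan of \cite{Gu}, whose first step comes from \cite{GGP}. The Bernstein--Zelevinsky filtration reduces the problem to one about derivatives, and these are built from products of \emph{quasi-Speh} representations. The crux is that such a product, suitably ordered, is \emph{cyclic}: its only irreducible quotient is the one whose multisegment is the sum of those of the factors. This is Proposition \ref{prop-cyclic}, a version of \cite[Proposition 4.3]{Gu}.

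Our proof of it rests on Lemma \ref{lem-remove}, which removes from all factors at once the segments that begin at the smallest point of the support. These segments define a generic representation, and a quasi-Speh representation can contribute to a generic left factor of a Jacquet module only through its lowest segment. The lemma gives cyclicity for ordered products of twisted Speh representations, and it gives one commutation relation. That relation reduces the quasi-Speh case to the Speh case.

The concluding combinatorics is also shorter than in \cite{Gu}. We find that the multisegment of the shifted highest derivative of each of $\pi,\sigma$ is contained in the multisegment of the other. The matching is then obtained by sorting two lists of integers.

Splitting off the segments with an extreme endpoint is a familiar device, and so is proving irreducibility by comparing socle and cosocle; see \cite{LM16} for both. Corollary \ref{cor-rect} and Lemma \ref{lem-commute} are within reach of the results of \cite{MW,LM16,GM}, but we prove them directly. Partitions whose parts differ by at most one, as in our last step, already appear in Venkatesh's work on unitary restriction \cite{Ve}.

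\subsection{Paper structure}

Section \ref{sect-backg} states the results that we quote. Section \ref{sect-qs} proves cyclicity, and Section \ref{sect-main} deduces the two theorems.

\section{Background on representation theory of $p$-adic $GL_n$}\label{sect-backg}

Representations are smooth and complex. We write $\times$ for normalized parabolic induction, $\pi^\vee$ for the contragredient, and $\nu=|\det|_F$. The trivial representation of $G_0$ is the unit for $\times$ and counts as generic.

\subsection{Multisegments}

Let $\CC$ be the set of classes of irreducible supercuspidal representations of the groups $G_n$, $n\geq1$. For $x\in\CC$ and real $s$, write $x+s$ for $\nu^sx$. Fix a total order on $\CC$ in which $x+1$ is the immediate successor of $x$. This amounts to ordering the lines $x+\Z$ arbitrarily.

A \emph{segment} is a set $[x,y]=\{x,x+1,\ldots,y\}$, and $[y+1,y]$ denotes the empty set. If $\rho\in\CC$ is unitarizable, the \emph{centre} of $[\rho+s,\rho+t]$ is $(s+t)/2$. We say that $[x,y]$ \emph{precedes} $[x',y']$ if $x<x'\leq y+1$ and $y<y'$. Two segments are \emph{linked} if one precedes the other. Let $\delta([x,y])$ be the unique irreducible quotient of $x\times(x+1)\times\cdots\times y$, and let $\delta(\emptyset)$ be the unit.

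A \emph{multisegment} is a finite multiset of non-empty segments, written as a sum; empty terms are dropped. The symbol $\subseteq$ denotes inclusion of multisets. We use the following parts of the Langlands--Zelevinsky classification (\cite[Sections 7 and 9]{Ze}; see also \cite[Section 2]{LM16}).

\begin{itemize}
\item[(L1)] If $\Delta_i$ does not precede $\Delta_j$ for $i<j$, then $\delta(\Delta_1)\times\cdots\times\delta(\Delta_k)$ has a unique irreducible quotient $L(\Delta_1+\cdots+\Delta_k)$. The map $L$ is a bijection from multisegments to irreducible representations. In particular, $L(\m+\n)$ is a quotient of $L(\m)\times L(\n)$ if no segment of $\m$ precedes a segment of $\n$.
\item[(L2)] $L(\m)$ is generic if and only if no two segments of $\m$ are linked. In that case it is the product of the $\delta(\Delta)$, $\Delta\in\m$, in any order.
\item[(L3)] There is a partial order $\leq$ on multisegments such that every irreducible subquotient $L(\n)$ of $L(\m_1)\times\cdots\times L(\m_k)$ satisfies $\n\leq\sum\m_i$. The subquotient $L(\sum\m_i)$ occurs exactly once.
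\end{itemize}

The supercuspidal support of $L(\m)$ is the multiset union of the segments of $\m$. We have $\nu^sL(\m)=L(\nu^s\m)$ and $L(\m)^\vee=L(\m^\vee)$, where $\nu^s[x,y]=[x+s,y+s]$ and $[x,y]^\vee=[y^\vee,x^\vee]$.

\subsection{Gelfand--Kazhdan involution}

Twisting by $g\mapsto{}^tg^{-1}$ is an exact covariant equivalence $\eta$. It reverses the order of products and sends each irreducible representation to its contragredient \cite{GK}. The contragredient functor preserves the order of products. Composing the two gives the following.

\begin{itemize}
\item[(GK)] For irreducible $\tau,\pi_1,\ldots,\pi_k$, the representation $\tau$ is a quotient of $\pi_1\times\cdots\times\pi_k$ if and only if it embeds in $\pi_k\times\cdots\times\pi_1$.
\end{itemize}

\subsection{Jacquet modules and ladder representations}

Jacquet modules are normalized and are taken with respect to standard parabolic subgroups with Levi factor $G_i\times G_{n-i}$, $0\leq i\leq n$. A \emph{piece} of $\pi$ is an irreducible subquotient $\lambda\otimes\mu$ of such a Jacquet module.

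\begin{itemize}
\item[(J1)] (Geometric lemma \cite[2.12]{BZ}.) For irreducible $\pi_i$, each Jacquet module of $\pi_1\times\cdots\times\pi_k$ has a finite filtration with layers of the form
\[
(\lambda_1\times\cdots\times\lambda_k)\otimes(\mu_1\times\cdots\times\mu_k),
\]
where $\lambda_i\otimes\mu_i$ is a piece of $\pi_i$.
\item[(J2)] (Kret--Lapid \cite{KL}.) Let $x_1<\cdots<x_t$ and $y_1<\cdots<y_t$ lie on one line, with $x_i\leq y_i$. The pieces of $L(\sum_i[x_i,y_i])$ are
\[
L\Big(\sum_i[z_i+1,y_i]\Big)\otimes L\Big(\sum_i[x_i,z_i]\Big),\qquad z_1<\cdots<z_t,\quad x_i-1\leq z_i\leq y_i.
\]
\end{itemize}

\subsection{Speh representations and the unitary spectrum}\label{sect-tadic}

For $y\in\CC$, $a\geq1$ and $b\geq0$, define the \emph{rectangle}
\[
\rr(y;a,b)=\sum_{j=0}^{b-1}[y-j-a+1,\,y-j].
\]
For unitarizable $\rho\in\CC$ put $\m^{a,b}_\rho=\rr(\rho+\frac{a+b}2-1;a,b)$. Its segments have length $a$ and centres $\frac{b-1}2,\frac{b-3}2,\ldots,\frac{1-b}2$. For $b\geq1$, $L(\m_\rho^{a,b})$ is a Speh representation.

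To a factor $(\rho,a,b,\alpha)$ attach the multisegment $\m^{a,b}_\rho$ if $\alpha=0$, and $\nu^\alpha\m^{a,b}_\rho+\nu^{-\alpha}\m^{a,b}_\rho$ if $0<\alpha<1/2$. By Tadi\'c's classification \cite{Ta}, $L(\m)$ is unitarizable exactly when $\m$ is a sum of such multisegments, and the factors are then unique. The representation $\pi(\phi)$ is $L(\sum_i\m^{a_i,b_i}_{\rho_i})$, where $\rho_i$ corresponds to $\psi_i$ under the local Langlands correspondence.

\subsection{Bernstein--Zelevinsky derivatives}

Let $U_i\subset G_i$ be the group of upper unitriangular matrices, and let $\chi$ be a non-degenerate character of it. The derivative $\pi^{(i)}$ of a representation of $G_n$ is the space of $(U_i,\chi)$-coinvariants of its Jacquet module for $G_{n-i}\times G_i$. This functor is exact, and up to isomorphism it does not depend on $\chi$.

\begin{itemize}
\item[(D1)] (Leibniz rule \cite[Section 4]{BZ}.) The representation $(\pi_1\times\cdots\times\pi_k)^{(i)}$ has a finite filtration with layers $\pi_1^{(i_1)}\times\cdots\times\pi_k^{(i_k)}$, $\sum i_j=i$. In particular, if a product of irreducible representations has a generic subquotient, then all its factors are generic.
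\item[(D2)] (\cite[3.5]{BZ}; in this form, \cite[Section 2.3]{Ch}.) The restriction to $G_{n-1}$ of a representation $\pi$ of $G_n$ has a finite filtration with layers $\nu^{1/2}\pi^{(i+1)}\times\ind_{U_i}^{G_i}\chi$, $0\leq i<n$, where $\ind$ is compact induction.
\item[(D3)] (\cite[Theorem 14]{LM14}.) For $b\geq1$, each non-zero derivative of $L(\rr(y;a,b))$ has the form $L\big([y-c+1,y]+\rr(y-1;a,b-1)\big)$ with $0\leq c\leq a$.
\end{itemize}

\section{Quasi-Speh representations}\label{sect-qs}

For $a,b\geq1$ and $0\leq c\leq a$, put
\[
\q(y;a,b,c)=[y-c+1,y]+\rr(y-1;a,b-1).
\]
Following \cite{Gu}, we call these multisegments \emph{quasi-Speh}, although we allow arbitrary twists. They include the rectangles. Removing the lowest segment of a quasi-Speh multisegment leaves a quasi-Speh multisegment, possibly $0$. By (L1) there is a surjection
\begin{equation}\label{eq-split}
\delta([y-c+1,y])\times L(\rr(y-1;a,b-1))\twoheadrightarrow L(\q(y;a,b,c)).
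\end{equation}

\begin{definition}
A sequence of multisegments $(\m_1,\ldots,\m_k)$ is \emph{cyclic} if every irreducible quotient of $L(\m_1)\times\cdots\times L(\m_k)$ is isomorphic to $L(\sum\m_i)$.
\end{definition}

Terms equal to $0$ have no effect on cyclicity and will be discarded without comment.

\subsection{Removing the lowest segments}

\begin{lemma}\label{lem-generic}
Let $\m$ be quasi-Speh with lowest segment $\Delta$, and let $\lambda\otimes\mu$ be a piece of $L(\m)$ with $\lambda$ generic. Then $\lambda=\delta(\Gamma)$ and $\mu=L(\m-\Delta+(\Delta\setminus\Gamma))$, where $\Gamma$ is a possibly empty upper part of $\Delta$.
\end{lemma}

\begin{proof}
In the notation of (J2) we have $y_i=y_{i-1}+1$. If $[z_i+1,y_i]$ is non-empty for some $i\geq2$, then $z_{i-1}<z_i\leq y_{i-1}$. Hence $[z_{i-1}+1,y_{i-1}]$ is non-empty and precedes $[z_i+1,y_i]$, contrary to (L2). So $z_i=y_i$ for all $i\geq2$.
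\end{proof}

\begin{lemma}\label{lem-remove}
Let $\m_1,\ldots,\m_k$ be quasi-Speh, with lowest segments $\Delta_1,\ldots,\Delta_k$. Let $x$ be the smallest element of $\bigcup\Delta_i$, and let $S=\{i:x\in\Delta_i\}$. Put $\m'_i=\m_i-\Delta_i$ for $i\in S$, and $\m'_i=\m_i$ otherwise.

Assume that $\Delta_i$ does not precede $\Delta_j$ whenever $i\in S$ and $i<j$. If $(\m'_1,\ldots,\m'_k)$ is cyclic, then so is $(\m_1,\ldots,\m_k)$.
\end{lemma}

\begin{proof}
Let $L(\n)$ be a quotient of $L(\m_1)\times\cdots\times L(\m_k)$. Then $x$ is the smallest element of its support. Write $\n=\n_x+\n'$, where $\n_x$ consists of the segments that contain $x$, and hence begin at $x$. By (L2), $\theta=L(\n_x)$ is generic and equals $\prod_{\Delta\in\n_x}\delta(\Delta)$. No segment of $\n'$ precedes one of $\n_x$, so $L(\n)$ embeds in $\theta\times L(\n')$ by (L1) and (GK).

By Frobenius reciprocity, a Jacquet module of $L(\m_1)\times\cdots\times L(\m_k)$ maps non-trivially to $\theta\otimes L(\n')$. The same is then true of one of the layers in (J1). This gives pieces $\lambda_i\otimes\mu_i$ of $L(\m_i)$ and surjections
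\begin{equation}\label{eq-two}
\lambda_1\times\cdots\times\lambda_k\twoheadrightarrow\theta,\qquad\mu_1\times\cdots\times\mu_k\twoheadrightarrow L(\n').
\end{equation}
Each $\lambda_i$ is generic by (D1), so $\lambda_i=\delta(\Gamma_i)$ as in Lemma \ref{lem-generic}. Since $x$ is not in the support of $L(\n')$, we have $\Gamma_i=\Delta_i$ for $i\in S$.

We claim that $\Gamma_j$ is empty for $j\notin S$. Otherwise take the least $j\notin S$ with $\Gamma_j\neq\emptyset$, and let $i\in S$ with $i<j$. The segment $\Gamma_j$ does not precede $\Delta_i$, by minimality of $x$. Nor does $\Delta_i$ precede $\Gamma_j$, since it would then precede $\Delta_j$. By (L2) we may therefore move $\delta(\Gamma_j)$ to the front of the first product in \eqref{eq-two}. By (GK) and Frobenius reciprocity, $\theta$ then has a piece of the form $\lambda\otimes\delta(\Gamma_j)$. But (J1) and the case $t=1$ of (J2) show that the right factor of any piece of $\theta$ is a subquotient of a product of representations $\delta([x,z])$. As $\Gamma_j$ is non-empty and does not contain $x$, this is a contradiction.

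The first surjection in \eqref{eq-two} now gives $\n_x=\sum_{i\in S}\Delta_i$, by (L2). Also $\mu_i=L(\m'_i)$ for all $i$, so the second gives $\n'=\sum\m'_i$. Hence $\n=\sum\m_i$.
\end{proof}

\begin{corollary}\label{cor-rect}
A sequence of rectangles is cyclic if their smallest elements weakly decrease, or if their largest elements weakly decrease.
\end{corollary}

\begin{proof}
In the first case $S$ is a final interval of indices, so the assumption of Lemma \ref{lem-remove} holds. After the removal, each rectangle indexed by $S$ either disappears or has smallest element $x+1$. The smallest elements still weakly decrease, and we conclude by induction on the number of segments.

For the second case apply $\eta$, which turns $(\m_1,\ldots,\m_k)$ into the sequence of rectangles $(\m_k^\vee,\ldots,\m_1^\vee)$. This falls under the first case for the order on $\CC$ defined by $x\leq'x'\iff x'^\vee\leq x^\vee$, in which $x+1$ is again the successor of $x$.
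\end{proof}

\subsection{Products of quasi-Speh representations}

\begin{lemma}\label{lem-commute}
Let $\vv=\rr(y-1;a,b-1)$ and $\q=\q(y;a',b',c)$, with $a\geq a'$ and $1\leq b\leq b'$. Then $L(\vv)\times L(\q)\cong L(\q)\times L(\vv)$.
\end{lemma}

\begin{proof}
The pair $(\q,\vv)$ is cyclic by \eqref{eq-split} and the second case of Corollary \ref{cor-rect}.

We show that $(\vv,\q)$ is cyclic by induction on $b+b'$. If $b=1$ then $\vv=0$. Otherwise the lowest segments of $\vv$ and $\q$ are
\[
[y-a-b+2,\,y-b+1]\qquad\text{and}\qquad[y-a'-b'+2,\,y-b'+1].
\]
The first does not precede the second, because $b\leq b'$. So Lemma \ref{lem-remove} applies, and the removal lowers $b$, $b'$ or both by one. It lowers $b'$ alone only if $a+b<a'+b'$, which forces $b<b'$. The hypotheses are thus preserved, and the induction goes through.

By (GK), all irreducible quotients and all irreducible subrepresentations of either product are isomorphic to $L(\vv+\q)$. This constituent occurs only once by (L3), so both products are isomorphic to it.
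\end{proof}

\begin{proposition}\label{prop-cyclic}
Let $\q_i=\q(y_i;a_i,b_i,c_i)$, where $y_1\geq\cdots\geq y_k$. Assume that $a_i\geq a_j$ and $b_i\leq b_j$ whenever $i<j$ and $y_i=y_j$. Then $(\q_1,\ldots,\q_k)$ is cyclic.
\end{proposition}

\begin{proof}
Put $\pi_i=L(\q_i)$, $\delta_i=\delta([y_i-c_i+1,y_i])$ and $v_i=L(\rr(y_i-1;a_i,b_i-1))$. Consider a maximal run of indices $r,\ldots,s$ on which $y_i$ takes a constant value $y$. By \eqref{eq-split} and Lemma \ref{lem-commute}, $\pi_r\times\cdots\times\pi_s$ is a quotient of
\[
\delta_r\times v_r\times\pi_{r+1}\times\cdots\times\pi_s\;\cong\;\delta_r\times\pi_{r+1}\times\cdots\times\pi_s\times v_r.
\]
Repeating this step, we see that it is a quotient of
\[
\delta_r\times\cdots\times\delta_s\times v_s\times\cdots\times v_r.
\]
The non-trivial factors here come from rectangles whose largest elements are first $y$ and then $y-1$, and the next run has $y_{s+1}\leq y-1$. Hence $\pi_1\times\cdots\times\pi_k$ is a quotient of the product attached to a sequence of rectangles with weakly decreasing largest elements and with sum $\sum\q_i$. Now apply Corollary \ref{cor-rect}.
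\end{proof}

\section{Main theorems}\label{sect-main}

Let $\pi=L(\m)$ be unitarizable. Write
\begin{equation}\label{eq-m}
\m=\sum_i\nu^{\gamma_i}\m_{\rho_i}^{a_i,b_i}=\sum_i\rr(y_i;a_i,b_i),\qquad|\gamma_i|<\tfrac12,
\end{equation}
where $y_i=\rho_i+\gamma_i+\frac{a_i+b_i}2-1$. A factor with $\alpha=0$ gives one summand with $\gamma_i=0$, and any other factor gives two summands with $\gamma_i=\pm\alpha$.

Number the summands by decreasing $y_i$, breaking ties by decreasing $a_i-b_i$. If $i<j$ and $y_i=y_j$, then $A=a_i-a_j$ and $B=b_i-b_j$ are integers with $A\geq B$ and $|A+B|=2|\gamma_i-\gamma_j|<2$. Hence $A\geq0\geq B$, and the numbering meets the hypotheses of Proposition \ref{prop-cyclic}.

A \emph{truncation} of $\m$ is a multisegment $\sum_i\q(y_i;a_i,b_i,c_i)$ with $0\leq c_i\leq a_i$. We also put
\[
\m^-=\sum_i\nu^{\gamma_i}\m_{\rho_i}^{a_i,b_i-1}=\nu^{1/2}\sum_i\rr(y_i-1;a_i,b_i-1).
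\]
For the rest of the paper, $\pi=L(\m)$ and $\sigma=L(\m')$ are unitarizable representations of $G_n$ and $G_{n-1}$ with $\Hom_{G_{n-1}}(\pi,\sigma)\neq0$. The notation above applies also to $\m'$ and $\m'^\vee$.

\subsection{Bernstein--Zelevinsky filtration}

The next argument follows \cite{GGP} and \cite[Lemma 2.1 and Theorem 5.2]{Gu}.

\begin{proposition}\label{prop-trunc}
There are truncations $\n$ of $\m$ and $\n'$ of $\m'^\vee$ such that $\nu^{1/2}\n=\n'^\vee$.
\end{proposition}

\begin{proof}
Some layer in (D2) maps non-trivially to $\sigma$. Taking contragredients gives a non-zero map
\[
\sigma^\vee\to(\nu^{1/2}\pi^{(i+1)})^\vee\times\Ind_{U_i}^{G_i}\chi^{-1}.
\]
Frobenius reciprocity, for the parabolic subgroup and then for $U_i$, turns it into a non-zero map $(\sigma^\vee)^{(i)}\to(\nu^{1/2}\pi^{(i+1)})^\vee$. Equivalently, there is a non-zero invariant pairing between $\nu^{1/2}\pi^{(i+1)}$ and $(\sigma^\vee)^{(i)}$.

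By Corollary \ref{cor-rect}, $\pi$ is a quotient of the ordered product $\prod_jL(\rr(y_j;a_j,b_j))$, and likewise for $\sigma^\vee$. Pull the pairing back to the derivatives of these two products, and filter them by (D1). The pairing induces a non-zero pairing on some pair of layers, that is, a non-zero map
\[
f:\nu^{1/2}X\to X'^\vee.
\]
By (D3), $X$ is an ordered product $\prod_jL(\q(y_j;a_j,b_j,c_j))$ whose multisegments add up to a truncation $\n$ of $\m$. Similarly $X'$ corresponds to a truncation $\n'$ of $\m'^\vee$.

By Proposition \ref{prop-cyclic}, the image of $f$ has $L(\nu^{1/2}\n)$ as a quotient and $L(\n'^\vee)$ as a subrepresentation. The former is therefore a subquotient of $X'^\vee$, and the latter is a subquotient of $\nu^{1/2}X$. Now (L3) gives $\nu^{1/2}\n\leq\n'^\vee\leq\nu^{1/2}\n$.
\end{proof}

\subsection{Branching laws}

\begin{proposition}\label{prop-incl}
We have $\m^-\subseteq\m'$ and $\m'^-\subseteq\m$.
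\end{proposition}

\begin{proof}
Take $\n,\n'$ as in Proposition \ref{prop-trunc}. By the definitions, $\m^-\subseteq\nu^{1/2}\n=\n'^\vee$.

The highest segment of each summand in \eqref{eq-m} has centre greater than $-1/2$, and shortening it from below raises the centre by at least $1/2$. So every shortened segment in a truncation has positive centre. Applying this to $\n'$, we see that the segments of $\n'^\vee$ with centre $\geq0$ form a sub-multiset of $\m'$. The same is then true of the segments of $\m^-$ with centre $\geq0$. Both $\m^-$ and $\m'$ are invariant under the reflection $[\rho+s,\rho+t]\mapsto[\rho-t,\rho-s]$, where $\rho$ is unitarizable. Hence $\m^-\subseteq\m'$.

The relation $\nu^{1/2}\n=\n'^\vee$ can be rewritten as $\nu^{1/2}\n'=\n^\vee$. The same argument therefore gives $(\m'^\vee)^-\subseteq\m^\vee$, which is the second inclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-unitary}]
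The centres of the segments of $\nu^\gamma\m^{a,b}_\rho$, for $|\gamma|<1/2$, lie in the coset $\gamma+\frac{b-1}2+\Z$. They are exactly the $b$ points of that coset with absolute value less than $b/2$.

Fix $\rho$, $a$ and a coset $C\in\mathbb R/\Z$. List the summands $\nu^\gamma\m_\rho^{a,b}$ of $\m$ whose centres lie in $C$, by decreasing values $\ell_1\geq\ell_2\geq\cdots$ of $b$. In the same way list the summands $\nu^{\gamma'}\m_\rho^{a,b'}$ of $\m'$ whose centres lie in $C+\frac12$, with values $\ell'_1\geq\ell'_2\geq\cdots$ of $b'$. Extend both sequences by zeros.

Enumerate $C+\frac12$ as $s_1,s_2,\ldots$ with weakly increasing absolute values. The segment $\nu^{s_t}\m_\rho^{a,1}$ occurs $\#\{k:\ell_k-1\geq t\}$ times in $\m^-$ and $\#\{k:\ell'_k\geq t\}$ times in $\m'$. By Proposition \ref{prop-incl}, the first number is at most the second for every $t\geq1$. This means that $\ell_k-1\leq\ell'_k$ for all $k$. The other inclusion gives the symmetric inequality, so
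\[
|\ell_k-\ell'_k|\leq1\qquad\text{for all }k.
\]

Match the $k$-th summands of the two lists whenever both exist. An unmatched summand then has $b=1$. For a matched pair, the condition on the cosets reads $\gamma-\gamma'\in\frac{b'-b-1}2+\Z$. Since $|\gamma|,|\gamma'|<1/2$, it follows that $\gamma=\gamma'$ if $|b-b'|=1$, and that $|\gamma|+|\gamma'|=1/2$ if $b=b'$.

Finally, let $\rho$ and $a$ vary, and let $C$ run over representatives of $\mathbb R/\Z$ modulo sign. Then $C+\frac12$ also runs over such representatives. The two summands of a factor with $\alpha>0$ have their centres in distinct, opposite cosets. So every factor of $\pi$ or $\sigma$ is represented in the lists by exactly one summand, and that summand has $|\gamma|=\alpha$. This gives the required matching of factors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Apply Theorem \ref{thm-unitary} to $\pi(\phi_1)$ and $\pi(\phi_2)$. All factors have $\alpha=0$, so every matched pair has $b'=b\pm1$. Let $u:I_1\to J_2$ be the part of the matching with $b'=b+1$, let $d:I_2\to J_1$ be the part with $b'=b-1$, and let $I_3$ and $J_3$ be the sets of unmatched indices.
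\end{proof}

\end{document}
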